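\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TR}{T_{\mathrm{FR}}}

\begin{document}

\title{An Elementary Proof of the Cell-Edge Coverage Formula for Fractional Frequency Reuse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional frequency reuse (FFR) protects the weakest users of a cellular network by moving them to sub-bands with less interference. Novlan, Ganti, Ghosh and Andrews found the coverage probability of these cell-edge users when the base stations form a Poisson point process. Their proof conditions on the serving distance, evaluates a joint Laplace transform with the probability generating functional, and imports an earlier single-band coverage theorem. This paper proves the same formula without these three steps. We give each base station a random association bias, chosen so that the average over all base station locations reduces to comparing two independent exponential random variables. The proof holds for every noise power, reuse factor, pair of thresholds and path loss exponent greater than two. It also shows that the constant in the formula is the second moment of the bias. The single-band theorem and the result for Soft Frequency Reuse (SFR) follow as special cases.
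\end{abstract}

\section{\label{sec:intro} Introduction}
In an OFDMA downlink, the users who suffer most from other cells are those for whom a second base station (BS) is almost as close as the serving one. Fractional frequency reuse (FFR) identifies such users by their low signal-to-interference-plus-noise ratio (SINR) and serves them on a different sub-band. The SINRs before and after this move are dependent, because the same BSs produce both. An analysis of FFR therefore needs their joint distribution.

Novlan, Ganti, Ghosh and Andrews \cite{Novlan2011} carried out this analysis for BSs placed according to a Poisson point process (PPP). Their main result, \cite[Theorem 1]{Novlan2011}, is an exact formula for the coverage probability of an edge user. Here we derive that formula from the fact that Poisson counts in disjoint sets are independent and vanish with an explicit probability.

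\subsection{Fractional Frequency Reuse}
Two schemes are treated in \cite{Novlan2011}. In both, an \emph{edge user} is one whose initial SINR falls below a threshold $\TR$.

\subsubsection{Strict FFR} Every BS transmits on a common sub-band and on one of $\Delta$ reserved sub-bands. An edge user moves to the reserved sub-band of its BS, where it hears only a fraction $1/\Delta$ of the network.

\subsubsection{SFR} Under Soft Frequency Reuse, every BS transmits on every sub-band. An edge user moves to a sub-band on which its BS raises the power by a factor $\beta$.

\subsection{Related Work and Contributions}
The proof in \cite{Novlan2011} extends the method of Andrews, Baccelli and Ganti \cite{Andrews2011}. One conditions on the distance $r$ to the nearest BS, treats the other BSs as a PPP outside the disc of radius $r$, applies the probability generating functional (PGFL), rescales the resulting integral, and averages over $r$. This method is also used for multi-tier FFR \cite{Novlan2012}, for interference coordination \cite{Zhang2014}, in the tutorial \cite{Primer2016}, and in recent work such as \cite{Jhawar2026}. The most compact version we know is due to Ganti and Haenggi \cite[Lemma 1]{Ganti2016}, who compute the PGFL of the process of distance ratios once and for all. Their lemma handles the noiseless case quickly. Its proof consists of the steps just listed, and their second derivation replaces the conditioning by Palm calculus while keeping the PGFL.

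The contribution of this paper is a different way to average over the BS locations. Given the locations, the probability of success on both sub-bands is a product with one factor per interferer. We read that factor as the distribution function of a random bias, and we \emph{insert the missing factor for the serving BS}. The completed product is the probability that a user who applies the biases selects an unbiased BS. This selection is decided by two independent exponential variables, and the inserted factor cancels at the end.

Several ingredients are borrowed. The product formula for Rayleigh fading is classical, and its two-band form appears in \cite[Appendix A]{Novlan2011}. Comparing the nearest points of independent tiers is how Jo, Sang, Xia and Andrews compute biased association probabilities \cite[Lemmas 1 and 3]{Jo2012}, although there association and coverage are separate calculations. The fact that random rescaling of distances multiplies the effective density by a moment is familiar from work on shadowing \cite{Blaszczyszyn2013}. Void probabilities for dominant interferers are a standard source of outage bounds \cite{Weber2010}. What we have not seen before is the exact reduction of coverage to association by completing the product. We begin by fixing the model.

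\section{\label{sec:model} System Model}
The model is that of \cite{Novlan2011}. The BSs form a PPP $\Phi$ of density $\lambda>0$ in the plane, and the user is at the origin. BS $z$ is at distance $R_z$. The nearest BS, denoted by $b$, serves the user, and $r=R_b$. The transmit power is $P>0$, the noise power is $\sigma^2\ge 0$, and the path loss exponent is $\alpha>2$.

Each BS has a fading gain $g_z$ on the common sub-band, a gain $\hat g_z$ on the user's reserved sub-band, and a sub-band index $\delta_z$ uniform on $\{1,\dots,\Delta\}$. These variables are independent of each other and of $\Phi$. Every gain $g$ satisfies $\PP(g>x)=e^{-\mu x}$.\footnote{The text of \cite{Novlan2011} calls $\mu$ the mean, but its formulas use $\mu$ as the rate. We follow the formulas.} Under Strict FFR the SINRs on the two sub-bands are
\begin{equation}
\label{eq:sinr}
S=\frac{Pg_b r^{-\alpha}}{\sigma^2+PI},\qquad
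\hat S=\frac{P\hat g_b r^{-\alpha}}{\sigma^2+P\hat I},
\end{equation}
where
\begin{equation}
\label{eq:int}
I=\sum_{z\ne b}g_zR_z^{-\alpha},\qquad
\hat I=\sum_{z\ne b}\one(\delta_z=\delta_b)\,\hat g_zR_z^{-\alpha}.
\end{equation}
Almost surely both sums are positive, and they are finite because $\alpha>2$. Hence $0<S,\hat S<\infty$.

For SFR, \cite{Novlan2011} assigns every interferer the average power $\eta P$, where $\eta=(\Delta-1+\beta)/\Delta$ and $\beta\ge1$. The two SINRs are then
\begin{equation}
\label{eq:sfr}
S_{\rm SFR}=\frac{Pg_b r^{-\alpha}}{\sigma^2+\eta PI},\qquad
\hat S_{\rm SFR}=\frac{\beta P\hat g_b r^{-\alpha}}{\sigma^2+\eta P\sum_{z\ne b}\hat g_zR_z^{-\alpha}}.
\end{equation}

The spatial average will use one standard fact, the \emph{marking property} \cite[Sec.~5.2]{Kingman1993}. If the BSs receive i.i.d.\ marks $K_z$ with law $\nu$, independently of $\Phi$, then the pairs $(z,K_z)$ form a PPP with intensity $\lambda\,\dd z\,\nu(\dd k)$. Thus the pairs lying in disjoint sets are independent, and a set of intensity measure $a$ contains no pair with probability $e^{-a}$.

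\section{\label{sec:coverage} Coverage Probability}
Fix a target $T>0$ and a reuse threshold $\TR>0$. The results are stated in terms of the functions
\begin{equation}
\label{eq:pc}
p_c(T,\lambda,\alpha,\Delta)=\pi\lambda\int_0^\infty e^{-\pi\lambda v\left(1+\frac{1}{\Delta}\rho(T,\alpha)\right)-\mu T\frac{\sigma^2}{P}v^{\alpha/2}}\dd v
\end{equation}
and
\begin{equation}
\label{eq:rho}
\rho(T,\alpha)=T^{2/\alpha}\int_{T^{-2/\alpha}}^\infty\frac{\dd u}{1+u^{\alpha/2}}
=2\int_1^\infty\left[1-\frac{1}{1+Tx^{-\alpha}}\right]x\,\dd x.
\end{equation}
The two forms of $\rho$ are related by $u=x^2T^{-2/\alpha}$. It is shown in \cite{Andrews2011} that $p_c$ is the coverage probability under reuse factor $\Delta$. For us \eqref{eq:pc} is only notation, and that result will come out of the proof.

\subsection{Strict FFR}
The quantity of interest is $\bar F_{\rm FFR,e}(T)=\PP(\hat S>T\mid S<\TR)$. The following is Theorem 1 of \cite{Novlan2011}.

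\begin{theorem}[Strict FFR, edge user]
\label{thm:ffr}
For all values of the parameters in Section \ref{sec:model},
\begin{equation}
\label{eq:main}
\bar F_{\rm FFR,e}(T)=\frac{p_c(T,\lambda,\alpha,\Delta)-\pi\lambda\int_0^\infty e^{-\pi\lambda v(1+2\xi(T,\TR,\alpha,\Delta))-\mu(T+\TR)\frac{\sigma^2}{P}v^{\alpha/2}}\dd v}{1-p_c(\TR,\lambda,\alpha,1)},
\end{equation}
where, for $s,t\ge0$,
\begin{equation}
\label{eq:xi}
\xi(t,s,\alpha,\Delta)=\int_1^\infty\left[1-\frac{1}{1+sx^{-\alpha}}\left(1-\frac1\Delta\left(1-\frac{1}{1+tx^{-\alpha}}\right)\right)\right]x\,\dd x.
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:ffr}.
\end{IEEEproof}

The proof explains the shape of \eqref{eq:xi}. The square bracket is the tail $\PP(K>x)$ of a random variable $K\ge1$, so $1+2\xi=\E[K^2]$. If each BS is made to appear closer by an independent factor distributed as $K$, the apparent density of the network is $\lambda\E[K^2]$. This is the density in the exponent of \eqref{eq:main}.

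\subsection{SFR}
Let $\bar F_{\rm SFR,e}(T)=\PP(\hat S_{\rm SFR}>T\mid S_{\rm SFR}<\TR)$. No further calculation is needed for this scheme.

\begin{theorem}[SFR, edge user]
\label{thm:sfr}
The probability $\bar F_{\rm SFR,e}(T)$ equals the right side of \eqref{eq:main} after the substitution
\[
(T,\ \TR,\ \Delta,\ \sigma^2)\ \longmapsto\ (\eta T/\beta,\ \eta\TR,\ 1,\ \sigma^2/\eta),
\]
made also inside $p_c$. Here $\eta$ keeps its original value.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:sfr}.
\end{IEEEproof}

This is \cite[Theorem 3]{Novlan2011} with the arguments of $p_c$ and the noise factors corrected to agree with \eqref{eq:sfr}, which is the definition used in \cite[Appendix B]{Novlan2011}. Some correction is necessary. For $\sigma^2=0$, $\beta=1$ and $T\to0$, the expression printed in the January 2011 version tends to $(\Delta+\rho(\TR,\alpha))/(1+\rho(\TR,\alpha))$, which exceeds one when $\Delta>1$.

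\section{\label{sec:discussion} Discussion of the Proof}
We first describe the argument in the noiseless case, where it is easiest to see, and then compare it with the earlier derivations.

\subsection{Strict FFR: No Noise}
Let $J$ be the probability of meeting the thresholds on both sub-bands. Imagine that the user selects the BS with the smallest apparent distance $R_z/K_z$, and call a BS \emph{unbiased} if $K_z=1$. Write $q=\PP(K=1)$, which is positive. The probability of selecting an unbiased BS can be found in two ways.

First, the event requires the nearest BS to be unbiased and no other BS to overtake it. By the choice of $K$, this has probability $qJ$. Second, the unbiased BSs account for $\lambda q$ of the total apparent density $\lambda\E[K^2]$, so the probability is $q/\E[K^2]$. Hence
\[
J=\frac{1}{\E[K^2]}=\frac{1}{1+2\xi}.
\]
Setting one threshold to zero gives the well-known value $1/(1+\rho/\Delta)$ of \cite{Andrews2011}, and \eqref{eq:main} becomes
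\[
\bar F_{\rm FFR,e}(T)=\frac{1+\rho(\TR,\alpha)}{\rho(\TR,\alpha)}\left(\frac{1}{1+\rho(T,\alpha)/\Delta}-\frac{1}{1+2\xi(T,\TR,\alpha,\Delta)}\right).
\]
Noise only attaches a weight that depends on the distance to the selected BS. Appendix \ref{app:ffr} carries this weight throughout.

\subsection{Comparison with Earlier Proofs}
The average over the fading is the same here as in \cite{Novlan2011}. The savings come after it.

\textbf{Conditioning}. The earlier proofs need the law of the interferers given the serving distance, or else the Campbell--Mecke and Slivnyak theorems. This is because they separate the serving BS from the rest by location, which is a random division. We split the BSs by their marks. This is a fixed division of the marked space, so the two parts are independent from the outset.

\textbf{Generating functional}. No PGFL is evaluated. We need only the probabilities that two sets are empty, and their measures come from the area of a disc. The marking property does not depend on the PGFL either. A PPP is constructed by placing a Poisson number of i.i.d.\ points independently in each cell of a partition \cite[Sec.~2.5]{Kingman1993}, and attaching i.i.d.\ marks yields the same construction on the product space.

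\textbf{Imported results}. The proof in \cite{Novlan2011} takes both occurrences of $p_c$ in \eqref{eq:main} from \cite{Andrews2011}, and it repeats the transform calculation for SFR. Here the single identity \eqref{eq:joint} supplies all three terms for both schemes.

\section{\label{sec:conclusion} Conclusion}
The edge user coverage formula of \cite{Novlan2011} follows, in full generality, from a comparison of two independent exponential variables. The spatial part of the argument uses only that the factor contributed by an interferer is a distribution function in the distance ratio, is positive at ratio one, and has a finite second moment. Finite products of such factors have the same properties, so the argument also applies to joint coverage on more than two independently faded sub-bands. It does rely on Rayleigh fading of the serving link, which is what produces the product.

\appendices
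\section{\label{app:ffr} Proof of Theorem 1}
Fix $s,t\ge0$ and put
\[
J(s,t)=\PP(S\ge s,\ \hat S>t),\qquad
m=1+2\xi(t,s,\alpha,\Delta),\qquad
h(v)=e^{-\mu(s+t)\frac{\sigma^2}{P}v^{\alpha/2}}.
\]
We will show that
\begin{equation}
\label{eq:joint}
J(s,t)=\pi\lambda\int_0^\infty h(v)\,e^{-\pi\lambda mv}\,\dd v.
\end{equation}
This suffices. By \eqref{eq:rho}, it gives $J(0,T)=p_c(T,\lambda,\alpha,\Delta)$ and $J(\TR,0)=p_c(\TR,\lambda,\alpha,1)<1$, so \eqref{eq:main} is the identity
\[
\PP(\hat S>T\mid S<\TR)=\frac{J(0,T)-J(\TR,T)}{1-J(\TR,0)}.
\]

\textbf{Step 1: Average over the fading}. Given all variables except $g_b$ and $\hat g_b$, the event $\{S\ge s,\ \hat S>t\}$ has probability
\[
h(r^2)\prod_{z\ne b}\exp\left(-\mu\big(sg_z+t\,\one(\delta_z=\delta_b)\,\hat g_z\big)(R_z/r)^{-\alpha}\right).
\]
Given $\Phi$ and $\delta_b$, the factors are independent and lie in $[0,1]$. Since $\E[e^{-\mu ag}]=1/(1+a)$ for $a\ge0$,
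\begin{equation}
\label{eq:product}
J(s,t)=\E\Big[h(r^2)\prod_{z\ne b}G(R_z/r)\Big],\qquad
G(x)=\frac{1}{1+sx^{-\alpha}}\left(1-\frac1\Delta+\frac{1/\Delta}{1+tx^{-\alpha}}\right).
\end{equation}

\textbf{Step 2: Complete the product}. On $[1,\infty)$ the function $G$ is continuous and nondecreasing, with limit $1$. It is therefore the distribution function of a random variable $K\ge1$, and
\[
q:=\PP(K=1)=G(1)>0,\qquad
\E[K^2]=1+2\int_1^\infty(1-G(x))\,x\,\dd x=m.
\]
Here $m<\infty$ because $1-G(x)\le(s+t)x^{-\alpha}$. Give every BS, including $b$, an independent copy $K_z$ of $K$. The factor missing from \eqref{eq:product} is $G(R_b/r)=q$, so
\begin{equation}
\label{eq:complete}
qJ(s,t)=\E\Big[h(r^2)\prod_{z\in\Phi}G(R_z/r)\Big]=\E\big[h(r^2)\one(A)\big],
\end{equation}
where $A$ is the event that $R_z/K_z\ge r$ for all $z\in\Phi$.

\textbf{Step 3: Compare two exponentials}. With $\inf\emptyset=\infty$, let
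\[
U=\inf\{R_z^2:K_z=1\},\qquad V=\inf\{R_z^2/K_z^2:K_z>1\}.
\]
If $A$ holds, then $K_b=1$ and so $U=r^2\le V$. Conversely, if $U\le V$, then $r^2\le U\le R_z^2/K_z^2$ for every $z$, which gives $A$. Thus $A=\{U\le V\}$, and $r^2=U$ on this event.

The variables $U$ and $V$ depend on disjoint parts of the marked PPP, so they are independent. A BS with mark $k$ has $R_z^2/k^2<v$ exactly when it lies in a disc of area $\pi k^2v$ about the origin. Since $\E[K^2\one(K=1)]=q$ and $\E[K^2\one(K>1)]=m-q$, the marking property gives
\[
\PP(U\ge v)=e^{-\pi\lambda qv},\qquad \PP(V\ge v)=e^{-\pi\lambda(m-q)v}.
\]
Hence \eqref{eq:complete} reads
\[
qJ(s,t)=\E\big[h(U)\one(U\le V)\big]=\int_0^\infty h(v)\;\pi\lambda q\,e^{-\pi\lambda qv}\;e^{-\pi\lambda(m-q)v}\,\dd v.
\]
Dividing by $q$ proves \eqref{eq:joint}. \hfill$\blacksquare$

\section{\label{app:sfr} Proof of Theorem 2}
Let $S'$ and $\hat S'$ be the SINRs \eqref{eq:sinr} for reuse factor $1$ and noise power $\sigma^2/\eta$. By \eqref{eq:sfr}, $S_{\rm SFR}=S'/\eta$ and $\hat S_{\rm SFR}=\beta\hat S'/\eta$. Therefore
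\[
\bar F_{\rm SFR,e}(T)=\PP\big(\hat S'>\eta T/\beta\ \big|\ S'<\eta\TR\big),
\]
and Theorem \ref{thm:ffr} evaluates the right side. \hfill$\blacksquare$

\end{document}
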